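\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cG}{{\cal G}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Aut}{{\rm Aut}}

\begin{document}

\title{A Topological $1/N$ Expansion for Random Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $1/N$ expansions governed by topology for tensor models in every dimension $D$. We first exhibit a unitarily invariant model, made of a fixed finite number of commuting and anticommuting tensors of rank $D$, in which the scaling of a triangulation depends only on one Betti number. In rank three its leading order consists of all the colored triangulations of rational homology spheres, and of nothing else.

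We then prove a stronger result. In every dimension there is a model in which each triangulated manifold scales like $N^{-\beta}$, with $\beta$ the sum of its intermediate Betti numbers, and in which all spaces that are not rational homology manifolds are suppressed. After adding commuting coordinates and removing a regulator, the amplitude is exactly $N^{-\beta}$. The large $N$ free energy then counts the triangulated rational homology spheres with weight one. No positive model can behave in this way for $D\ge3$. Our results concern formal power series. We show that the convergence of the leading series in rank three would imply Gromov's exponential bound on triangulations in all dimensions.
\end{abstract}

\section{Introduction}

In a matrix model the size $N$ of the matrix is also a coupling constant for topology. A Feynman graph of genus $h$ has weight $N^{2-2h}$, whatever its other features \cite{tH}. This is why the large $N$ limit counts {\it all} planar maps \cite{BIPZ}, and why matrix models describe random geometry on a sphere.

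Tensor models were proposed in order to do the same in dimension $D\ge3$ \cite{ADJ,Sas}. Their $1/N$ expansion was found by Gurau, and extended by Gurau and Rivasseau \cite{G1,GR,G2}. It is indexed by the degree, which is not a topological invariant. The triangulations of the sphere are spread over infinitely many orders. The leading order retains only the melonic ones \cite{BGRR}, and these are branched polymers \cite{GRy}. The universality theorem of \cite{Univ} shows that this behavior is robust: every properly uniformly bounded invariant distribution is Gaussian at large $N$. The last appendix of \cite{Univ} looks for a non-Gaussian limit, and finds that the candidate scaling lets singular spaces into the leading order. Enhanced scalings have since produced other leading families \cite{Bon,Car}. To our knowledge none of them contains all the triangulations of the sphere.

The closest earlier idea is due to Boulatov \cite{Bou}. For a cyclic gauge group of order $q$, the amplitudes of his three dimensional model contain a factor $q^{b_2}$. He noted that only homology spheres would survive a formal limit $q\to0$. For an actual group the factor has the opposite effect and favors large Betti numbers, as it does in the abelian power counting theorems of \cite{BKMR,BS}. In another direction, a limit of the models of Fukuma, Sugishita and Umeda \cite{FSU} removes the singular three dimensional spaces, but keeps all topologies.

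In this paper we obtain a topological expansion as a large $N$ expansion. Our first theorem realizes the effect that Boulatov sought, in a model whose number of tensors does not depend on $N$. Our second theorem reaches all the Betti numbers of a triangulation and of its links, in every dimension. It also gives each triangulation weight one, as in the planar limit. Since $N$ is used only for topology, Newton's constant remains a free parameter of the large $N$ limit.

The mechanism is short to describe. A Betti number is a sum of two dimensions of spaces of cocycles, minus a number of simplices. Tensor indices produce $N$ to the power of a number of simplices. A space of cocycles is the kernel of a {\it local} operator on the Feynman graph, so Grassmann coordinates of mass $1/N$ produce $N$ to the power of minus its dimension. The nonzero modes leave a determinant, which commuting coordinates of a different mass cancel. The use of Grassmann coordinates as negative dimensions goes back to Parisi and Sourlas \cite{PS}, and for random surfaces to \cite{KKM}.

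In section \ref{sec:main} we define the models and state the two theorems. Section \ref{sec:mat} revisits the matrix case and locates what goes wrong in higher rank. The proofs are in section \ref{sec:tens}. Appendix \ref{app:pos} shows that positivity must be given up for $D\ge3$. Appendix \ref{app:sum} discusses the summability of the leading order.

Our results have three limitations. They hold order by order in the coupling constant, like the expansions of \cite{tH,G1}, and our Gaussian functionals are not probability measures. They detect rational homology rather than homeomorphism type, so in dimension three the lens spaces accompany the sphere. Finally, we do not prove that the leading series converges. We prove that this is one problem for all $D\ge3$, and that it is at least as hard as Gromov's question on the number of triangulations \cite{Gro,DP} in all dimensions together.

\section{Notation and Main Theorems}\label{sec:main}

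Fix $D\ge2$ and the set of colors $\cC=\{0,\dots,D\}$. Homology is always taken with rational coefficients.

\begin{definition}
A {\bf colored graph} $\cG$ is a bipartite multigraph with $p$ white and $p$ black vertices, in which every vertex meets exactly one edge of each color. For $S\subset\cC$, the {\bf $\hat S$-bubbles} are the connected components left after deleting the edges whose color lies in $S$. The bubbles with two colors are the {\bf faces}.
\end{definition}

Graphs are connected unless stated otherwise. Isomorphisms preserve the colors of the edges and of the vertices.

To $\cG$ one associates a triangulated space $K(\cG)$ \cite{FGG,Gcol}. Take a $D$-simplex for each vertex of $\cG$ and label its corners by $\cC$. For each edge of color $c$, glue the two facets opposite to the corner $c$, respecting the labels. The simplices whose corners are labeled by $S$ correspond to the $\hat S$-bubbles, and the link of the simplex corresponding to $\cB$ is $K(\cB)$. We denote $f_S(\cG)$ the number of these simplices, and $f_k(\cG)$ the total number of $k$-simplices. Through barycentric subdivision, every triangulation of a closed connected orientable manifold gives a colored graph.

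For $A\subset\cC$ with $|A|\le D-2$, and $1\le j\le D-|A|-1$, we set
\begin{equation}
b_{A,j}(\cG)=\sum_{\hat A\text{-bubbles }\cB}b_j\big(K(\cB)\big)\;,\qquad
\beta(\cG)=\sum_{A,j}b_{A,j}(\cG)\;,\qquad b(\cG)=b_{D-1}\big(K(\cG)\big)\;.
\end{equation}
The terms with $A=\emptyset$, among which is $b(\cG)$, are the Betti numbers of $K(\cG)$. The other terms are Betti numbers of links. A {\bf rational homology sphere} is a rational homology manifold of dimension $D$ with the homology of $S^D$. For $D\le3$ it is a manifold.

\begin{definition}
A {\bf decoration} consists of
\begin{itemize}
\item a finite set $I$ of {\bf indices} and a finite set $U$ of {\bf coordinates};
\item for each $a\in I\sqcup U$, a nonempty proper subset $S_a\subset\cC$, its {\bf support};
\item a matrix $d$ with integer entries and columns labeled by $U$.
\end{itemize}
The color $c$ {\bf carries} $a$ if $c\notin S_a$.
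\end{definition}

Thus indices and coordinates sit on the subsimplices of a $D$-simplex, and each facet carries those that it contains.

Each index $i\in I$ takes values $n_i\in\{1,\dots,N\}$. To each $u\in U$ we associate two Grassmann variables $\theta_u,\bar\theta_u$, with the convention $\int d\bar\theta d\theta\,e^{-\bar\theta M\theta}=\det M$. For each color we consider two even superfields $\phi^c_n(\theta)$ and $\bar\phi^c_n(\theta)$, depending on the indices and coordinates carried by $c$. If $c$ carries $k$ coordinates, the expansion of $\phi^c$ in the Grassmann variables has $4^k$ coefficients. These are ordinary tensors, which commute or anticommute according to their parity.

\begin{definition}\label{def:model}
The {\bf fermionic model} of a decoration has the Gaussian functional $\langle\cdot\rangle$ whose only nonzero covariances are
\begin{equation}\label{eq:cov}
\big\langle\phi^c_n(\theta)\,\bar\phi^c_{n'}(\theta')\big\rangle=\delta_{nn'}\exp\Big(-\sum_{u:\,c\notin S_u}(\bar\theta_u-\bar\theta'_u)(\theta_u-\theta'_u)\Big)\;,
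\end{equation}
and the simplicial interaction
\begin{equation}\label{eq:vertex}
V(\phi)=\sum_{n}\int d\bar\theta d\theta\;e^{-\bar\theta\,(N^{-1}+d^Td)\,\theta}\;\prod_{c\in\cC}\phi^c_n(\theta)\;.
\end{equation}
In the {\bf Parisi--Sourlas model}, with regulator $0<\epsilon\le1$, each $u\in U$ has in addition a complex variable $z_u$. The covariance is multiplied by $\exp(-\sum_{u:\,c\notin S_u}|z_u-z'_u|^2)$. In the interaction, $N^{-1}$ is replaced by $\epsilon/N$, and the $z_u$ are integrated with the measure $e^{-\bar z(\epsilon+d^Td)z}\prod_u d^2z_u/\pi$.
\end{definition}

In both cases the partition function is the formal power series $Z=\langle e^{\lambda V(\phi)+\lambda V(\bar\phi)}\rangle$, defined by Wick's rule. Its logarithm is a sum over connected colored graphs,
\begin{equation}\label{eq:free}
\ln Z=\sum_{\cG}\frac{\lambda^{2p}}{|\Aut\,\cG|}\,{\cal A}(\cG)\;,
\end{equation}
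where ${\cal A}(\cG)$ is the Feynman amplitude. We put $C=(2D+3+\|d\|^2)^{2|U|}$.

\begin{definition}\label{def:order}
A graph has {\bf order} $a$ if ${\cal A}(\cG)=N^a\,w(\cG)$, where
\begin{itemize}
\item in the fermionic model, $w(\cG)$ is a polynomial in $1/N$ with nonnegative integer coefficients and nonzero constant term, and $1\le w(\cG)\le C^p$ for all $N$;
\item in the Parisi--Sourlas model, $C^{-p}\le w(\cG)\le1$ for all $N$ and $\epsilon$, and $w(\cG)\to1$ when $\epsilon\to0$, uniformly in $N$.
\end{itemize}
\end{definition}

Our first result concerns the {\bf strand decoration}. It has one index and one coordinate for each $S$ with $|S|=D-1$. Its matrix $d$ is the coboundary from the $(D-2)$-simplices to the $(D-1)$-simplices of a $D$-simplex.

More explicitly, label $S=\cC\setminus\{i,j\}$ by the pair $ij$, and set $n_{ij}=n_{ji}$, $\theta_{ij}=-\theta_{ji}$. The field $\phi^i$ has the $D$ indices $n_{ij}$ and the $D$ coordinates $\theta_{ij}$, $j\ne i$. After changing the signs of some coordinates, the weight in eq.~\eqref{eq:vertex} reads
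\begin{equation}
\exp\Big(-\frac1N\sum_{i<j}\bar\theta_{ij}\theta_{ij}-\sum_i\Big(\sum_{j\ne i}\bar\theta_{ij}\Big)\Big(\sum_{j\ne i}\theta_{ij}\Big)\Big)\;.
\end{equation}
The indices are contracted exactly as in the usual colored model, so the model is invariant under $U(N)^{D(D+1)/2}$.

\begin{theorem}[Topological Expansion 1]\label{thm:one}
For the strand decoration every graph has order $(D-1)p+1-b(\cG)$. Hence, for $\lambda^2=gN^{1-D}$,
\begin{equation}
\ln Z=\sum_{b\ge0}N^{1-b}\sum_{\cG:\;b(\cG)=b}\frac{g^p\,w(\cG)}{|\Aut\,\cG|}\;.
\end{equation}
For $D=3$, the graphs with $b(\cG)=0$ are exactly those for which $K(\cG)$ is a manifold with the rational homology of $S^3$.
\end{theorem}

In higher dimension one Betti number does not control the homology, nor the singularities. The second theorem controls both. It uses indices shared by more than two fields, for which the unitary symmetry is replaced by a permutation symmetry.

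\begin{theorem}[Main Theorem: Topological Expansion 2]\label{thm:two}
For all $D\ge2$ and all nonnegative integers $m_{A,j}$, there is a decoration for which every graph has order $-\sum_{A,j}m_{A,j}\,b_{A,j}(\cG)$. For $m_{A,j}=1$ and $\lambda^2=g$, its Parisi--Sourlas model satisfies, order by order in $g$,
\begin{equation}\label{eq:main}
\lim_{\epsilon\to0}\ln Z=\sum_{\cG}\frac{g^p}{|\Aut\,\cG|}\,N^{-\beta(\cG)}\;.
\end{equation}
If $K(\cG)$ is a manifold, then $\beta(\cG)=b_1+\dots+b_{D-1}$. Moreover $\beta(\cG)=0$ if and only if $K(\cG)$ is a rational homology sphere. In particular, for $\epsilon=1/N$,
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\ln Z=\sum_{\cG:\;K(\cG)\text{ a rational homology sphere}}\frac{g^p}{|\Aut\,\cG|}\;.
\end{equation}
\end{theorem}

\section{Random Matrices}\label{sec:mat}

We first recall why no coordinates are needed for $D=2$, in a form which extends to all $D$. Let $z_k$ be the dimension of the space of $k$-cocycles of $K(\cG)$. The $k$-coboundaries have dimension $f_{k-1}-z_{k-1}$, hence
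\begin{equation}\label{eq:betti}
b_k=z_k+z_{k-1}-f_{k-1}\;,\qquad k\ge1\;.
\end{equation}

Take $D=2$, the indices of the strand decoration, and $U=\emptyset$. This is a model of three complex matrices, with amplitude $N^{f_0}$. A $0$-cocycle is a constant, so $z_0=1$. We will see in lemma \ref{lem:faces} that $z_1=p+1$. For a surface of genus $h$, eq.~\eqref{eq:betti} gives $f_0=p+2-2h$, which is 't Hooft's scaling.

For any $D$ the usual colored model has amplitude $N^{f_{D-2}}$, and the same computation gives
\begin{equation}\label{eq:faces}
f_{D-2}=(D-1)p+1-b(\cG)+z_{D-2}\;.
\end{equation}
The first two terms can be absorbed in the coupling constant and in the normalization of the free energy. The third is topological. The last one is the obstruction: for $D\ge3$ it is not determined by $p$ and the topology. For a triangulation of $S^3$ it equals $f_0-1$, so the large $N$ limit maximizes the number of vertices and selects the melons. We will cancel precisely this term.

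\section{Random Tensors}\label{sec:tens}

We begin with the topology of colored graphs. The facts in lemmas \ref{lem:faces} and \ref{lem:links} are elementary and we prove them for completeness. We then compute the amplitudes and prove the two theorems.

\subsection{Closed $D+1$-colored Graphs}

We orient each simplex by the order of the labels of its corners.

\begin{lemma}\label{lem:faces}
We have $b_D=1$ and $z_{D-1}=(D-1)p+1$, hence eq.~\eqref{eq:faces} holds. Furthermore, $b(\cG)$ is the codimension of the span of the faces in the cycle space $H_1(\cG)$ of the graph.
\end{lemma}

\begin{proof}
A $(D-1)$-cochain is a function $x$ on the edges of $\cG$. Set $y_e=(-1)^cx_e$ for an edge of color $c$, and orient all edges from white to black. The value of $\delta x$ on the simplex of a vertex $v$ is the sum of $y$ over the edges at $v$. Thus $x$ is a cocycle if and only if $y$ is a cycle of $\cG$.

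The graph is connected, with $(D+1)p$ edges and $2p$ vertices. So $z_{D-1}=(D-1)p+1$, the image of $\delta$ has dimension $2p-1$, and $b_D=1$. Eq.~\eqref{eq:faces} is now eq.~\eqref{eq:betti} for $k=D-1$.

The $(D-2)$-simplices correspond to the faces. The coboundary of the indicator of one of them takes the values $\pm1$ on the edges of that face and vanishes elsewhere. Being a cycle, it is the face with one of its two orientations. So the coboundaries correspond to the span of the faces.
\end{proof}

\begin{lemma}\label{lem:links}
The space $K(\cG)$ is a rational homology manifold if and only if $b_{A,j}(\cG)=0$ for all $A\ne\emptyset$ and all $j$. It is a rational homology sphere if and only if $\beta(\cG)=0$. For $D=3$, the condition $\beta(\cG)=0$ is equivalent to $b(\cG)=0$, and it implies that $K(\cG)$ is a manifold.
\end{lemma}

\begin{proof}
Let $\cB$ be an $\hat A$-bubble with $A\neq\emptyset$. An interior point of its simplex has a neighborhood homeomorphic to the product of $\mathbb{R}^{|A|-1}$ with the open cone on $K(\cB)$. So $K(\cG)$ is a rational homology manifold if and only if every such $K(\cB)$ has the homology of $S^{D-|A|}$.

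Links of dimension $0$ or $1$ are spheres. The other links are connected, and have top Betti number one by lemma \ref{lem:faces} applied to $\cB$. The same holds for $K(\cG)$. This proves the first two statements.

Let $D=3$. The links of the vertices are closed orientable surfaces, of genera $h_1,\dots,h_{f_0}$. Using $f_2=2f_3$, their Euler characteristics add up to $2f_1-3f_2+4f_3=2f_1-2f_3$. Therefore
\begin{equation}
b_2-b_1=\chi\big(K(\cG)\big)=f_0-f_1+f_3=\sum_s h_s\;.
\end{equation}
If $b(\cG)=b_2=0$, then $b_1=0$ and all the links are spheres. The converse is clear, as $b(\cG)\le\beta(\cG)$.
\end{proof}

A decoration defines a quadratic form on each graph. For a family of real numbers $x=(x_{v,u})$, labeled by the vertices $v$ of $\cG$ and by $u\in U$, we set
\begin{equation}\label{eq:Q}
x^TQ_{\cG}\,x=\sum_{c\in\cC}\;\sum_{(v,\bar v)\text{ of color }c}\;\sum_{u:\,c\notin S_u}(x_{v,u}-x_{\bar v,u})^2+\sum_v\|d\,x_v\|^2\;.
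\end{equation}
The matrix $Q_{\cG}$ is symmetric, positive semidefinite and has integer entries. We denote $\nu(\cG)$ the dimension of its kernel.

\begin{definition}
Let $A\subset\cC$ and $j\ge0$ with $|A|+j+1\le D$. The {\bf cocycle block} $(A,j)$ has one coordinate, of support $S$, for each $S\supset A$ with $|S\setminus A|=j+1$. Its matrix has one row for each $S'\supset A$ with $|S'\setminus A|=j+2$, given by
\begin{equation}
(d\,x)_{S'}=\sum_{t=0}^{j+1}(-1)^t\,x_{S'\setminus\{s_t\}}\;,\qquad S'\setminus A=\{s_0<\dots<s_{j+1}\}\;.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:kernel}
For the cocycle block $(A,j)$,
\begin{equation}
\nu(\cG)=\sum_{\hat A\text{-bubbles }\cB}z_j\big(K(\cB)\big)\;.
\end{equation}
\end{lemma}

\begin{proof}
A vector $x$ is in the kernel if and only if every square in eq.~\eqref{eq:Q} vanishes.

The edge terms vanish if and only if, for each $S$, the function $v\mapsto x_{v,S}$ is constant on the $\hat S$-bubbles. As $S\supset A$, each $\hat S$-bubble lies in a unique $\hat A$-bubble $\cB$. It corresponds to a simplex of $K(\cB)$ with corners labeled by $S\setminus A$, and all the $j$-simplices of $K(\cB)$ arise in this way. So these vectors are the $j$-cochains on the disjoint union of the $K(\cB)$.

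For such a vector, the entries of $d\,x_v$ are the values of $\delta x$ on the $(j+1)$-simplices of the top simplex associated with $v$. Every $(j+1)$-simplex belongs to some top simplex. Hence the vertex terms vanish if and only if $\delta x=0$.
\end{proof}

\subsection{Gaussian Integrals for Tensors}

\begin{lemma}\label{lem:amp}
Eq.~\eqref{eq:free} holds, with
\begin{equation}\label{eq:amp}
{\cal A}(\cG)=N^{\sum_{i\in I}f_{S_i}(\cG)}\times
\begin{cases}
\det(N^{-1}+Q_{\cG})&\text{in the fermionic model,}\\[1mm]
\dfrac{\det(\epsilon N^{-1}+Q_{\cG})}{\det(\epsilon+Q_{\cG})}&\text{in the Parisi--Sourlas model.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The superfields, the covariances and the measures at the vertices are all even. They therefore commute, and Wick's rule involves no signs. The term of order $\lambda^{2p}$ in $Z$ is $(p!)^{-2}$ times a sum over $D+1$ bijections, one for each color, between $p$ factors $V(\phi)$ and $p$ factors $V(\bar\phi)$. These are the labeled, possibly disconnected, colored graphs. The amplitude is multiplicative over connected components, so taking the logarithm gives eq.~\eqref{eq:free}.

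In a given graph, each vertex has its own copy of the indices and coordinates. The covariances identify the copies of the index $i$ along the edges with colors outside $S_i$. This leaves one free sum for each $\hat S_i$-bubble.

The exponents in eqs.~\eqref{eq:cov} and \eqref{eq:vertex} add up to $-\bar\theta(N^{-1}+Q_{\cG})\theta$, whose integral is the determinant. In the Parisi--Sourlas model the mass of $\theta$ is $\epsilon/N$. The variables $z$ have the exponent $-\bar z(\epsilon+Q_{\cG})z$. As $\epsilon>0$, their integral converges absolutely and equals $\det(\epsilon+Q_{\cG})^{-1}$.
\end{proof}

The next lemma uses the integrality of $Q_{\cG}$ in the manner of L\"uck \cite{Luck}. It makes the bounds uniform in the size of the graph, although $Q_{\cG}$ may have very small nonzero eigenvalues.

\begin{lemma}\label{lem:order}
For any decoration, $\cG$ has order $\sum_{i\in I}f_{S_i}(\cG)-\nu(\cG)$.
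\end{lemma}

\begin{proof}
Let $\mu_1,\dots,\mu_r$ be the nonzero eigenvalues of $Q_{\cG}$, so that $r\le2p|U|$. For each $u$, the edge terms in eq.~\eqref{eq:Q} form the Laplacian of a graph of degree at most $D+1$. Thus $0<\mu_s\le2(D+1)+\|d\|^2$, and
\begin{equation}
\prod_s(\mu_s+1)\le C^p\;.
\end{equation}
Up to sign, the elementary symmetric functions of the $\mu_s$ are coefficients of the characteristic polynomial of an integer matrix. They are therefore positive integers, and in particular $\prod_s\mu_s\ge1$.

In both models the zero eigenvalues contribute exactly $N^{-\nu}$ to eq.~\eqref{eq:amp}. In the fermionic model the remaining factor is $w=\prod_s(\mu_s+N^{-1})$, which has the required properties. In the Parisi--Sourlas model it is $w=\prod_s(\mu_s+\epsilon/N)/(\mu_s+\epsilon)$, and
\begin{equation}
1\;\ge\;w\;\ge\;\prod_s\frac{\mu_s}{\mu_s+\epsilon}\;\ge\;\frac{\prod_s\mu_s}{\prod_s(\mu_s+1)}\;\ge\;C^{-p}\;.
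\end{equation}
The first product does not depend on $N$ and tends to $1$ when $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

The coordinates of the strand decoration form the cocycle block $(\emptyset,D-2)$, so $\nu=z_{D-2}$ by lemma \ref{lem:kernel}. Its indices give $\sum_if_{S_i}=f_{D-2}$. By lemma \ref{lem:order} and eq.~\eqref{eq:faces}, the order of $\cG$ is
\begin{equation}
f_{D-2}-z_{D-2}=(D-1)p+1-b(\cG)\;.
\end{equation}
Substituting in eq.~\eqref{eq:free} gives the expansion. The statement for $D=3$ is contained in lemma \ref{lem:links}. \qed

\bigskip

As an example, take $D=3$ and the graph with two vertices. The matrix $d^Td$ has eigenvalues $0$ and $4$, each three times. The edge terms add $4$ on the vectors which are odd under the exchange of the two vertices. The fermionic amplitude is
\begin{equation}
N^6\cdot N^{-3}\,(4+N^{-1})^6\,(8+N^{-1})^3\;,
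\end{equation}
which has order $3=2p+1$.

\subsection{Proof of Theorem \ref{thm:two}}

Fix $A$ with $|A|\le D-2$, and $1\le j\le D-|A|-1$. Consider the decoration made of
\begin{itemize}
\item the cocycle blocks $(A,j)$ and $(A,j-1)$, with $d$ block diagonal;
\item one index of support $S$ for each $S\supset A$ with $|S\setminus A|=j$.
\end{itemize}
All these supports are nonempty and have at most $D$ elements, as required.

As in the proof of lemma \ref{lem:kernel}, the bubbles counted by the indices are the $(j-1)$-simplices of the spaces $K(\cB)$, where $\cB$ runs over the $\hat A$-bubbles. By lemmas \ref{lem:kernel} and \ref{lem:order} and eq.~\eqref{eq:betti}, the order of $\cG$ is
\begin{equation}
\sum_{\cB}\big(f_{j-1}-z_j-z_{j-1}\big)\big(K(\cB)\big)=-\,b_{A,j}(\cG)\;.
\end{equation}

Now take the disjoint union, over all $(A,j)$, of $m_{A,j}$ copies of this decoration, again with $d$ block diagonal. Both $\sum_if_{S_i}$ and $\nu$ are additive under disjoint unions, so the order is $-\sum m_{A,j}b_{A,j}(\cG)$.

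There are finitely many graphs for each $p$, and $w(\cG)\to1$ when $\epsilon\to0$, uniformly in $N$. This proves eq.~\eqref{eq:main}. It also shows that for $\epsilon=1/N$ and $N\to\infty$ the graphs with $\beta(\cG)=0$ survive with weight one, and the others disappear. Lemma \ref{lem:links} gives the statements on $\beta$, hence eq.~\eqref{eq:limit}. \qed

\subsection{Newton's Constant and Trace Invariants}

We close this section with three remarks.

In the strand decoration, let the indices range up to an integer $yN$, leaving the masses unchanged. Each amplitude is then multiplied by $y^{f_{D-2}}$. The same can be done in theorem \ref{thm:two}, with the indices associated with $(\emptyset,D-1)$. The Regge action of an equilateral triangulation is a linear combination of $f_{D-2}$ and $f_D=2p$. So the large $N$ limit is the partition function of colored dynamical triangulations of rational homology spheres, at arbitrary cosmological and Newton constants.

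The scaling of observables also changes. Let $\cB$ be a connected graph with colors $1,\dots,D$. Contracting the vertices of the strand model along the edges of $\cB$ defines a trace invariant of the single superfield $\phi^0$. Its Gaussian expectation is $\sum_{\cG}N^{(D-1)p+1-b(\cG)}w(\cG)$, summed over all the ways to add edges of color $0$ to $\cB$. Suppose that $K(\cB)$ is a sphere, so that the faces of $\cB$ span its cycle space. Adding an edge of color $0$ parallel to each edge of color $1$ then gives $b(\cG)=0$, by lemma \ref{lem:faces}. As all the terms are positive, every spherical invariant is of leading order. For the ordinary Gaussian tensor only the melonic invariants are \cite{Univ}.

Finally, the restriction to homology cannot be removed in general. If the amplitudes of a model are computable rational functions of $N$, as ours are for $\epsilon=1/N$, then the order of a graph is computable. By Novikov's theorem \cite{VKF}, for $D\ge5$ no algorithm recognizes the sphere among triangulated $D$-manifolds. So for $D\ge5$ no such model has exactly the spheres at leading order. We do not know whether a model with finitely many tensors can isolate $S^3$.

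\appendix

\section{Positive models}\label{app:pos}

A {\bf positive model} is given by Hilbert spaces $E_0,\dots,E_D$ and a vector $V\in E_0\otimes\dots\otimes E_D$. The amplitude of a graph is obtained by placing $V$ at the white vertices and $\bar V$ at the black vertices, and contracting along the edges with the scalar products. A nonnegative covariance can be absorbed in $V$. So this covers the simplicial models of commuting tensors with conjugate interactions, including the usual colored model.

The following argument is the Cauchy--Schwarz inequality familiar from unitary topological field theory \cite{FKN}.

\begin{theorem}[Positivity Obstruction]\label{thm:pos}
Let $D\ge3$. There are graphs $\cG$, $\cG_1$ and $\cG_2$, representing $S^D$, $S^1\times S^{D-1}$ and $S^2\times S^{D-2}$, such that $p(\cG_1)+p(\cG_2)=2p(\cG)$ and, in every positive model,
\begin{equation}\label{eq:CS}
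|{\cal A}(\cG)|^2\le{\cal A}(\cG_1)\,{\cal A}(\cG_2)\;.
\end{equation}
Consequently, there is no sequence of positive models and constants $\alpha_N,\gamma_N$ for which the rescaled amplitudes $\alpha_N\gamma_N^{\,p}{\cal A}_N$ are bounded on each triangulated manifold, have a nonzero limit on each triangulation of $S^D$, and tend to zero on each triangulation of $S^1\times S^{D-1}$.
\end{theorem}

\begin{proof}
Write $S^D=W_1\cup W_2$, with $W_1=S^1\times B^{D-1}$ and $W_2=B^2\times S^{D-2}$. Choose a piecewise linear triangulation in which both are subcomplexes, and let $\cG$ be the graph of its barycentric subdivision. Cutting the edges dual to the common boundary splits $\cG$ into two open graphs $\cH_1$ and $\cH_2$.

Let $\cG_i$ be obtained by gluing $\cH_i$ to a copy of itself with black and white exchanged. It is the graph of the double of $W_i$. The two doubles are $S^1\times S^{D-1}$ and $S^2\times S^{D-2}$, and both are connected because $D\ge3$. Counting vertices gives $p(\cG_1)+p(\cG_2)=2p(\cG)$.

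Contracting $\cH_1$ gives a vector $\xi_1$ in the Hilbert space associated with the cut edges. Contracting $\cH_2$ gives a linear form $\xi_2$ on this space. Exchanging black and white conjugates them. Hence ${\cal A}(\cG)=\xi_2(\xi_1)$ and ${\cal A}(\cG_i)=\|\xi_i\|^2$, which proves eq.~\eqref{eq:CS}.

By the relation between the numbers of vertices, the absolute values of the rescaled amplitudes satisfy the same inequality. Its right hand side would tend to zero, while its left hand side would not.
\end{proof}

For $D=2$ the double of $W_2$ consists of two spheres, and eq.~\eqref{eq:CS} reads $N^4\le N^0\cdot N^4$. This is why a topological expansion is compatible with positivity for matrices.

\section{Summability of the leading order}\label{app:sum}

A family of colored graphs is {\bf exponentially bounded} if it has at most $L^p$ members with $2p$ vertices, for some constant $L$. We have $1\le|\Aut\,\cG|\le p$ and $C^{-p}\le w(\cG)\le C^p$. So the sum over a family, in any of our models, has a positive radius of convergence if and only if the family is exponentially bounded.

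Boulatov asked whether the three dimensional complexes with fixed $b_2$ are exponentially bounded \cite{Bou}. Gromov's question is the analogous one for the triangulations of a fixed manifold of any dimension \cite{Gro}. We show that the first case of the former contains the latter.

\begin{theorem}[Reduction to Rank Three]\label{thm:sum}
The following statements are equivalent.
\begin{enumerate}
\item For $D=3$, the graphs with $b(\cG)=0$ are exponentially bounded.
\item For some $D\ge3$, the graphs with $\beta(\cG)=0$ are exponentially bounded.
\item For all $D\ge3$ and $k\ge0$, the graphs with $b(\cG)\le k$ are exponentially bounded.
\end{enumerate}
They imply that every closed connected orientable manifold of dimension at least three has at most exponentially many combinatorial types of triangulations, as a function of the number of top simplices.
\end{theorem}

\begin{proof}
Statement 3 implies statement 2 because $b\le\beta$. It also implies the last assertion. Indeed, a triangulation with $n$ top simplices is determined by the graph of its barycentric subdivision. This graph has $(D+1)!\,n$ vertices, and its invariant $b$ depends only on the manifold.

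To see that 2 implies 1, take two copies of $\cG$ with opposite vertex colors, and join corresponding vertices by edges of a new color. The new graph represents the suspension of $K(\cG)$. Its bubbles are bubbles of $\cG$ or suspensions of such bubbles, so the condition $\beta=0$ is preserved. It determines $\cG$ up to the exchange of black and white. Iterating $D-3$ times and using lemma \ref{lem:links} gives statement 1.

We now assume 1, fix $D$ and $k$, and consider a graph with $b(\cG)\le k$. We encode it by a three dimensional rational homology sphere of size $O(p)$. All constants depend only on $D$ and $k$.

\medskip\noindent{\it Step 1: a basis of cycles.}
By lemma \ref{lem:faces}, $H_1(\cG)$ has a basis $\gamma_1,\dots,\gamma_r$ made of faces and of at most $k$ other simple cycles. Each edge belongs to at most $q=D+k$ of them. On every edge, give distinct labels from $\{1,\dots,q\}$ to the cycles which use it. The cycles passing through a vertex then define a partial matching of $\cC\times\{1,\dots,q\}$, which we call its {\it pattern}. There are finitely many patterns.

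\medskip\noindent{\it Step 2: the pieces.}
Fix an oriented triangulated $2$-sphere $\Sigma$ with $q$ disjoint marked triangles, each having a marked corner. Let $P$ be $S^3$ minus $D+1$ open balls, one for each color. Identify each oriented boundary sphere with $\Sigma$.

For each pattern, drill out of $P$ disjoint tubes joining the matched triangles. On the wall of each tube draw an arc joining the two marked corners. Triangulate the result once and for all, so that the arcs are subcomplexes and the triangulation agrees with $\Sigma$ on what remains of the boundary spheres.

Take for each vertex of $\cG$ the piece of its pattern, with the reversed orientation if the vertex is black. Glue the pieces along the edges of $\cG$ by the identity of $\Sigma$. Without the drilling we would obtain a closed oriented $3$-manifold $Y$. As $P$ and $\Sigma$ are simply connected, $H_1(Y)=H_1(\cG)$. With the drilling we obtain the exterior $X$ of a link in $Y$, whose components represent $\gamma_1,\dots,\gamma_r$. The arcs form a longitude $\ell_i$ on each boundary torus.

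\medskip\noindent{\it Step 3: surgery.}
Fill each boundary torus with a solid torus having meridian $\ell_i$, and call the resulting closed manifold $Y'$.

The map $H_1(X)\to H_1(Y)$ is onto. Its kernel is the cokernel of the map $H_2(Y)\to\bQ^r$ given by the intersection numbers with the components of the link. These components are independent in $H_1(Y)$, so this cokernel vanishes by Poincar\'e duality. Hence the $\ell_i$ form a basis of $H_1(X)$, and $H_1(Y')=0$. Thus $Y'$ is a rational homology sphere.

The filling needs few tetrahedra. After a fixed number of barycentric subdivisions of $X$, each boundary torus is the union of two simplicial annuli parallel to $\ell_i$. Cone off their two common boundary circles. Each annulus forms a $2$-sphere with the two new discs, and we cone off these two spheres. This adds the required solid torus, with a number of tetrahedra proportional to the number of triangles of the torus. A last barycentric subdivision gives a graph $\cG'$ with four colors, $b(\cG')=0$ and $p(\cG')\le\kappa p$.

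\medskip\noindent{\it Step 4: decoding.}
Label each tetrahedron of $K(\cG')$ coming from a piece by three data: the pattern, the color of the vertex of $\cG$, and its position in the subdivided piece. Give a blank label to the other tetrahedra. The number $M$ of possible labels is a constant.

A label tells which triangles of the tetrahedron are interior to its piece, and which lie on the boundary sphere of color $c$. So the labeled graph $\cG'$ determines the pieces and their gluings, hence it determines $\cG$. By statement 1, the number of graphs $\cG$ with $2p$ vertices and $b(\cG)\le k$ is at most $\sum_{p'\le\kappa p}L^{p'}M^{2p'}$. This is exponential in $p$.
\end{proof}

\end{document}
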